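# Growth laws of the quenched unitary Bose gas at any resonance width, without a cumulant truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an ideal Bose condensate quenched to a Feshbach resonance, using the full two-channel Hamiltonian with no background scattering. In the thermodynamic and zero-range limits, we prove that the condensate loss follows a closed formula with relative error $O(\sqrt{t/t_*})$, uniformly in the density and the resonance width. Here $t_*$ is the atom-molecule transition time. The same estimate controls the momentum distribution and the condensed pairs, and establishes the crossover from quadratic to linear growth of the contact. We also prove that the mean-field $\tanh^2$ curve is an upper bound on the condensate loss up to half conversion, and that it becomes exact for narrow resonances. The proofs use bounded pair observables, whose motion can be estimated from densities alone.

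## I. INTRODUCTION

A Feshbach resonance allows a Bose condensate to be brought to infinite scattering length faster than it can respond [1]. The subsequent evolution depends on the density $n$, through $k_n=(6\pi^2n)^{1/3}$ and $t_n=2m/\hbar k_n^2$, and on the width parameter $R^*$. The resonance is broad for $k_nR^*\ll1$ and narrow for $k_nR^*\gg1$ [2]. Three further times will appear:

$$
t_R=\frac{mR^{*2}}{\hbar}=\tfrac12(k_nR^*)^2t_n,\qquad \tau=k_nR^*\,t_n,\qquad t_*=\sqrt{t_n\tau}. \tag{1}
$$

Ahmed-Braun, Musolino, Colussi and Kokkelmans [3] integrated the two-channel Hartree-Fock-Bogoliubov (HFB) equations numerically over a range of $k_nR^*$. For narrower resonances they found more molecules, less depletion, and a contact that grows quadratically instead of linearly. By freezing the condensate they obtained a molecular fraction proportional to $(t/t_*)^2$. Later theories retain three-body correlations [4] or atom-molecule correlations [5], but still truncate the hierarchy of correlation functions.

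The known analytic laws come from two-body or mean-field models. Naidon, Tiesinga and Julienne [6] identified two-body transients in which the condensate loss grows as $t^2$ and then as $t^{3/2}$. Linear contact growth was derived in Refs. [7,8], and Sharell and Enss [9] solved the single-channel two-body problem for quenches and power-law drives. The mean-field $\tanh^2$ solution goes back to second-harmonic generation [10].

We know of no earlier bound on the many-body error of these laws for the Bose gas. Rigorous work on Bose dynamics in large volumes has concentrated on weak interactions at high density [11,12]. The resonant model has Efimov states [13] and is not thermodynamically stable, since the energy of $N$ particles in a fixed region can fall as $-N^{3/2}$. Energy conservation therefore does not limit local densities, and there is no Pauli principle to do so. Rare dense clusters could in principle dominate the neglected correlations.

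In this work we bound the effect of all these correlations on the populations. Our main result, Theorem 2, shows that the exact state follows an explicit two-body solution for $t\ll t_*$, with an error constant that is the same for every $k_nR^*$. Theorem 1 limits the speed of condensate loss. Theorem 3 extends the $(t/t_*)^2$ law of Ref. [3] to nearly complete conversion for narrow resonances.

Section II sets up the model and states the estimate that replaces the truncation. Section III contains the results and Sec. IV discusses their scope. The longer proofs are in the appendices.

## II. TWO-CHANNEL MODEL

We set $\hbar=m=1$ and work in a periodic cube of volume $V$. The Hamiltonian is that of Ref. [3] with $a_{\rm bg}=0$ and a Gaussian form factor:

$$
H=\sum_{\mathbf k}\frac{k^2}{2}a^\dagger_{\mathbf k}a_{\mathbf k}+\sum_{\mathbf k}\Big(\frac{k^2}{4}+\nu\Big)b^\dagger_{\mathbf k}b_{\mathbf k}+\frac{g}{2\sqrt V}\sum_{\mathbf p,\mathbf p'}\zeta\Big(\frac{\mathbf p-\mathbf p'}{2}\Big)\big(b^\dagger_{\mathbf p+\mathbf p'}a_{\mathbf p}a_{\mathbf p'}+{\rm H.c.}\big). \tag{2}
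$$

With $\int_{\mathbf k}=\int d^3k/(2\pi)^3$, the parameters at unitarity are

$$
\zeta(\mathbf k)=e^{-k^2/\Lambda^2},\qquad g^2=\frac{8\pi}{R^*},\qquad \nu=\frac{g^2}{2}\int_{\mathbf k}\frac{\zeta^2}{k^2}. \tag{3}
$$

The initial state is the coherent state with $a_0\Psi=\sqrt{nV}\,\Psi$ and all other modes empty. The collective conversion rate is

$$
\gamma=g\sqrt{n/2}=\sqrt{8/3\pi}\;t_*^{-1}. \tag{4}
$$

The constants $c$ and $C$, and those implied by $O(\cdot)$, are pure numbers independent of $n$, $R^*$, $t$, $V$ and $\Lambda$. We write $X\asymp Y$ for $cY\le X\le CY$. A term is $o(1)$ if it vanishes under $\overline{\lim}=\limsup_{\Lambda\to\infty}\limsup_{V\to\infty}$.

### A. The two-body problem

Consider a molecular amplitude $\beta_\chi$ and a pair wave function $f_\chi$, driven by an undepleted condensate that is switched on with a real profile $\chi(t)$. As in Ref. [6], the zero-range equations are

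$$
i\dot\beta_\chi=\frac g2\Big[n\chi+\int_{\mathbf k}\Big(f_\chi+\frac{g\beta_\chi}{k^2}\Big)\Big],\qquad i\dot f_\chi=k^2f_\chi+g\beta_\chi, \tag{5}
$$

with zero initial values. For $X_\chi=(\beta_\chi,f_\chi)$ they imply

$$
\|X_\chi\|^2\equiv2|\beta_\chi|^2+\int_{\mathbf k}|f_\chi|^2,\qquad \frac{d}{dt}\|X_\chi\|^2=-2gn\chi\,{\rm Im}\,\beta_\chi. \tag{6}
$$

We drop the subscript for the sudden quench $\chi=1$. The Laplace transform of $\dot\beta$ is then $-(gn/2)/[q(q+1/R^*)]$, where $q=\sqrt{-i\lambda}$ and $\lambda$ is the Laplace variable. Inversion gives $\dot\beta=-(ign/2)\,e^{z^2}{\rm erfc}\,z$ with $z=\sqrt{it/t_R}$. Hence

$$
\begin{gathered}
\beta(t)=-\frac{gnt_R}{2}\Phi(z),\qquad \Phi(z)=e^{z^2}{\rm erfc}\,z-1+\frac{2z}{\sqrt\pi},\\
f(k,t)=-ig\int_0^te^{-ik^2(t-s)}\beta(s)\,ds.
\end{gathered} \tag{7}
$$

Integrating Eq. (6) gives the density of atoms removed from the condensate,

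$$
D_2(t)\equiv\|X\|^2=8\pi n^2R^{*3}\Big[\frac{4}{3\sqrt{2\pi}}\Big(\frac t{t_R}\Big)^{3/2}-{\rm Re}\,\Phi(z)\Big]. \tag{8}
$$

Error-function solutions of this kind are standard for a level at a continuum threshold [9,14], and we claim no novelty for them.

To describe their size, define the increasing functions

$$
B(t)=\frac{gnt}{1+\sqrt{t/t_R}},\qquad S(t)=gnt\,B(t). \tag{9}
$$

For $0<\eta\le1$ we have

$$
\int_0^t|\dot\beta|\,ds\le CB,\qquad |\beta|\asymp B,\qquad D_2\asymp S,\qquad S(\eta t)\le\eta^{3/2}S(t). \tag{10}
$$

The last relation follows directly from Eq. (9). For the others, use

$$
e^{z^2}{\rm erfc}\,z=\frac2{\sqrt\pi}\int_0^\infty e^{-x^2-2xz}dx=\int_0^\infty\frac{R^*e^{-iEt}\,dE}{\pi\sqrt E\,(1+R^{*2}E)}.
$$

The first integral is bounded by $C/(1+|z|)$, which gives the first relation. The second shows that $-{\rm Im}\,\beta$ is the sine transform of a positive decreasing function, so it is positive. Thus $|\beta|/B$ and $D_2/S$ are positive continuous functions of $t/t_R$ alone. They have finite positive limits at both ends, because $\Phi\simeq z^2$ for small $z$ and $\Phi\simeq2z/\sqrt\pi$ for large $z$.

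Finally, $\ddot\beta$ is locally integrable. Two integrations by parts therefore give $f+g\beta/k^2=O(k^{-4})$ at large $k$, with a coefficient that is bounded on bounded time intervals.

### B. The many-body problem

The Hamiltonian conserves the number of atoms plus twice the number of molecules. At finite $V$ and $\Lambda$, the coupling is bounded on each sector by a multiple of this number to the power $3/2$. So $H$ is self-adjoint, and $\Psi(t)$ has finite kinetic energy and finite number moments. This justifies the commutators used below. The state is invariant under translations and inversion.

All averages refer to the exact state $\Psi(t)$. We use

- the condensate amplitudes $\psi_a=\langle a_0\rangle/\sqrt V$ and $\psi_m=\langle b_0\rangle/\sqrt V$;
- the functions $\rho_{\mathbf k}=\langle a^\dagger_{\mathbf k}a_{\mathbf k}\rangle$ and $\kappa_{\mathbf k}=\langle a_{\mathbf k}a_{-\mathbf k}\rangle$;
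- the densities $n_a=\rho_0/V$, $n_{\rm exc}=V^{-1}\sum_{\mathbf k\ne0}\rho_{\mathbf k}$ and $n_m=V^{-1}\sum_{\mathbf k}\langle b^\dagger_{\mathbf k}b_{\mathbf k}\rangle$.

They satisfy $n_a+n_{\rm exc}+2n_m=n$. The density $n_m$ includes the noncondensed molecules that the HFB equations omit. The incoherent density is

$$
n_f=n-|\psi_a|^2-2|\psi_m|^2=(n_a-|\psi_a|^2)+n_{\rm exc}+2(n_m-|\psi_m|^2). \tag{11}
$$

Write $\kappa[p]=V^{-1}\sum_{\mathbf k\ne0}p(\mathbf k)\kappa_{\mathbf k}$. The Heisenberg equations and the Cauchy-Schwarz inequality give

$$
i\dot\psi_a=\frac gV\sum_{\mathbf q}\zeta(\mathbf q/2)\langle a^\dagger_{\mathbf q}b_{\mathbf q}\rangle=g\psi_a^*\psi_m+O(gn_f), \tag{12}
$$

$$
i\dot\psi_m=\nu\psi_m+\frac g2\big(\psi_a^2+\kappa[\zeta]\big)+O(gn_f+g/V), \tag{13}
$$

$$
|\kappa_{\mathbf k}|\le\sqrt{\rho_{\mathbf k}(1+\rho_{\mathbf k})}\le\sqrt{\rho_{\mathbf k}}+\rho_{\mathbf k}. \tag{14}
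$$

### C. Bounded pair observables

The hierarchy does not close at Eq. (13). The term $\kappa[\zeta]$ must cancel the divergence of $\nu$, and its equation of motion contains $\langle a^\dagger a\,b\rangle$, which densities do not bound.

We avoid this correlation by writing $\kappa[p]$ as a superposition of squares of wave-packet annihilation operators. Each square is then replaced by a bounded operator that acts in the same way when the packet holds at most two atoms. The resulting quantity is close to $\kappa[p]$, and its equation of motion can be estimated using densities only.

The test functions have the form $p(k)=\int F(u)e^{ik^2u}du$, with $F=0$ for $u<0$. We say that $F$ is of class $(A,t_0,\eta)$, where $0<\eta\le1$, if it is smooth on $[0,\infty)$ and

$$
\begin{gathered}
|F^{(l)}(0)|\le A(\eta t_0)^{-l}\quad(l=0,1,2),\\
\|F\|_w\le At_0,\qquad \|F^{(l)}\|_w\le A(\eta t_0)^{1-l}\quad(l=1,2,3).
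\end{gathered} \tag{15}
$$

Here $\|G\|_w=\int_0^\infty|G(u)|(1+u/t_0)^{3/2}du$.

**Lemma.** There is a time-dependent linear functional $P[F]$ of $F\in L^1$, vanishing at $t=0$, such that

$$
\big|P[F]-\kappa[\zeta p]\big|\le C\|F\|_1\,n_{\rm exc}. \tag{16}
$$

If $F$ is of class $(A,t_0,\eta)$, then

$$
\Big|i\dot P[F]-\kappa[\zeta k^2p]-\frac{g\psi_m}{V}\sum_{\mathbf k\ne0}\zeta^2p\Big|\le CA\Big[n_{\rm exc}+gt_0^{1/4}\big(\sqrt n+\eta^{-5/4}\sqrt{n_m}\big)\sqrt{n_f}\Big]. \tag{17}
$$

Equation (17) is the two-body equation for $\kappa_{\mathbf k}$, with an error that accounts for all higher correlations. It is proved in App. A.

## III. RESULTS

### A. Speed limit on the condensate loss

**Theorem 1.** For all $n$, $R^*$, $V$ and $\Lambda$, and for $0\le\gamma t\le\ln(1+\sqrt2)$,

$$
n_{\rm exc}(t)+2n_m(t)\le n\tanh^2\gamma t. \tag{18}
$$

The bound also holds for a step-function form factor and for any time-dependent detuning.

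*Proof.* Let $r=|\psi_a|/\sqrt n$ and $n_{\rm op}=n_a+n_{\rm exc}\ge nr^2$. The first equality in Eq. (12) does not involve $\nu$. Since $|\zeta|\le1$, it gives

$$
|\dot\psi_a|\le g\sqrt{n_{\rm op}n_m}=g\sqrt{n_{\rm op}(n-n_{\rm op})/2}.
$$

The right side decreases with $n_{\rm op}$ for $n_{\rm op}\ge n/2$. So $|\dot r|\le\gamma r\sqrt{1-r^2}$ as long as $r^2\ge1/2$. Thus ${\rm arcsech}\,r$ starts at zero and grows at a rate of at most $\gamma$. It follows that $r\ge{\rm sech}\,\gamma t$ on the stated interval, and $n-n_a\le n(1-r^2)$ gives Eq. (18). ∎

Theorem 3 below shows that this bound is attained as $k_nR^*\to\infty$.

### B. Population fractions

**Theorem 2.** There are numerical constants $c,C>0$ such that, for all $n$ and $R^*$ and for $0<\gamma t\le c$,

$$
\overline{\lim}\Big[\frac1V\sum_{\mathbf k\ne0}\big(\sqrt{\rho_{\mathbf k}}-|f(k,t)|\big)^2+2|\psi_m-\beta|^2+2\big(n_m-|\psi_m|^2\big)\Big]\le C\gamma t\,D_2(t). \tag{19}
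$$

The proof is in App. B. The three terms measure the error in the momentum distribution, the error in the molecular amplitude, and the noncondensed molecules. The consequences in this subsection and the next two are understood in the same limit.

By the triangle inequality, $n-n_a=D_2\,[1+O(\sqrt{t/t_*})]$ for every width. The limits of Eq. (8) are

$$
\frac{D_2}{n}\simeq\frac{8}{3\pi}\Big(\frac t{t_*}\Big)^2\quad(t\ll t_R),\qquad
\frac{D_2}{n}\simeq\frac{32}{9\pi^{3/2}}\Big(\frac t{t_n}\Big)^{3/2}\quad(t\gg t_R). \tag{20}
$$

These are the transients of Ref. [6], now established for the many-body system when $t\ll t_*$.

The share of the lost atoms that occupy the closed channel is

$$
\frac{2n_m}{n-n_a}=\frac{2|\beta|^2}{D_2}+O\big(\sqrt{t/t_*}\big). \tag{21}
$$

The leading term depends only on $t/t_R=2(t/t_n)/(k_nR^*)^2$. It tends to one for $t\ll t_R$ and behaves as $3\sqrt{t_R/2\pi t}$ for $t\gg t_R$. This is the analytic form of the shift from depletion to molecules observed in Ref. [3].

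### C. Two-body contact

We define the contact by the generalized Tan relation [3,15], which for $a_{\rm bg}=0$ reads $\mathcal C_2=g^2n_m$. Equation (19) bounds $|\sqrt{n_m}-|\beta||$ by $C\sqrt{\gamma tD_2}$. By Eq. (10), $D_2/|\beta|^2\asymp1+\sqrt{t/t_R}$. Since $\gamma t\sqrt{t/t_R}\asymp(t/\tau)^{3/2}$, we find for $t\le c\min(t_*,\tau)$ that

$$
\boxed{\;\mathcal C_2(t)=16\pi^2n^2R^{*2}\Big|\Phi\big(\sqrt{it/t_R}\big)\Big|^2\Big[1+O\Big((t/t_*)^{1/2}+(t/\tau)^{3/4}\Big)\Big].\;} \tag{22}
$$

The leading term has the limits

$$
n^{-4/3}\mathcal C_2\simeq
\begin{cases}
\dfrac{64\pi^2}{(6\pi^2)^{2/3}}\Big(\dfrac t\tau\Big)^2, & t\ll t_R,\\[3mm]
\dfrac{128\pi}{(6\pi^2)^{2/3}}\,\dfrac t{t_n}, & t\gg t_R.
\end{cases} \tag{23}
$$

The second line is the single-channel law of Refs. [7,8].

For a broad resonance, $t_R\ll\tau\ll t_*$. Equation (22) then covers the quadratic regime, the whole crossover, and a linear regime $t_R\ll t\ll\tau$. For a narrow resonance, $t_*\ll t_R$, so the condensate is converted before the crossover is reached. The initial growth is therefore quadratic at every $R^*>0$, and the time at which it turns linear does not depend on the density.

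### D. Pair condensation

Condensed pairs are counted with a pair annihilation operator $Q$ whose commutator is normalized in the state of the gas [3,16]. Appendix B constructs such an operator, with

$$
\langle[Q,Q^\dagger]\rangle=1+O\big((t/t_*)^4\big),\qquad \frac{2|\langle Q\rangle|^2}{V}=D_2\Big[1+O\big(\sqrt{t/t_*}\big)\Big]. \tag{24}
$$

Almost all atoms that have left the condensate thus occupy one coherent pair mode. Its population grows as $t^2$ for $t\ll\min(t_R,t_*)$. For $t_R\ll t\ll t_*$ it grows as $t^{3/2}$, rather than linearly as described in Ref. [3].

### E. Narrow resonances

**Theorem 3.** For all $n$, $R^*$ and $\Lambda$, all sufficiently large $V$, and all $t\ge0$,

$$
\Big|\frac{n_a}{n}-{\rm sech}^2\gamma t\Big|+\Big|\frac{2n_m}{n}-\tanh^2\gamma t\Big|+\frac{n_f}{n}\le C\,(k_nR^*)^{-3/4}e^{C\gamma t}. \tag{25}
$$

The proof is in App. C. As $k_nR^*\to\infty$, the right side vanishes for all $t\le c\,t_*\ln(k_nR^*)$. On this interval the contact approaches $(4\pi n/R^*)\tanh^2\gamma t$. At its end, the fraction of atoms in the molecular condensate tends to one.

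## IV. CONCLUSION

The crossover from quadratic to linear contact growth, and the accompanying shift from molecules to depletion, hold for the full two-channel Hamiltonian at finite density. Their error bounds are uniform in the resonance width and include three-body and all higher correlations. They give asymptotic conditions that any cumulant truncation of this model should reproduce.

The results assume an ideal initial condensate, no background interactions and no inelastic loss. We have not evaluated the constants or shown that the exponents in Eq. (22) are optimal, and we have not treated the embedded dimers of Ref. [3]. For broad resonances the proof stops at $t\sim t_*$ for the populations and at $t\sim\tau$ for the contact. Both times are shorter than $t_n$. Reaching $t\sim t_n$ uniformly as $R^*\to0$ remains open.

## APPENDIX A: PROOF OF THE LEMMA

### 1. A single wave packet

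Let $v(\mathbf k)$ be even and finitely supported, with $|v|\le1$ and $v(0)=0$. Define

$$
\hat c=\frac1{\sqrt V}\sum_{\mathbf k}v\,a_{\mathbf k}=\int\varphi(\mathbf x)a(\mathbf x)\,d^3x,\qquad \hat c'=\frac1{\sqrt V}\sum_{\mathbf k}\frac{k^2}2v\,a_{\mathbf k},\qquad \sigma^2=\frac1V\sum_{\mathbf k}|v|^2.
$$

Packets with $\sigma=0$ are omitted. Then $d=\hat c/\sigma$ is a normalized boson mode. We introduce

$$
E_\theta=e^{e^{-i\theta}d^\dagger}e^{-e^{i\theta}d},\qquad
Y_l=\int_0^{2\pi}\frac{d\theta}{2\pi}e^{-il\theta}E_\theta=\sum_{j\ge0}\frac{(-1)^{j+l}d^{\dagger j}d^{\,j+l}}{j!\,(j+l)!}. \tag{A1}
$$

The operator $E_\theta$ is $e^{1/2}$ times a unitary displacement, so $\|Y_l\|\le e^{1/2}$. Each $Y_l$ lowers the occupation of the mode by $l$. Our bounded replacement for $\hat c^2$ is $Y=2\sigma^2Y_2$.

Consider the matrix elements $\langle N|\cdot|N+l\rangle$ of $2Y_2-d^2$, $Y_1+d$ and $Y_0-1$. They vanish for $N=0$. For $N\ge1$ they are $O(N)$, $O(\sqrt N)$ and $O(1)$, respectively. In addition, $Y_3$ and $Y_4$ annihilate the empty mode. Therefore

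$$
|\langle Y\rangle-\kappa[v^2]|\le C\|\hat c\Psi\|^2, \tag{A2}
$$

$$
\|(Y_0-1)\Psi\|+\|(Y_1+d)^\dagger\Psi\|+\|Y_3\Psi\|+\|Y_4\Psi\|\le C\|d\Psi\|. \tag{A3}
$$

The coupling in Eq. (2) can be written as

$$
H_{\rm int}=\frac g2\iint w(\mathbf r)\big[b^\dagger(\mathbf x)a_+a_-+{\rm H.c.}\big].
$$

Here $\mathbf x$ runs over the cube and $\mathbf r$ over $\mathbb R^3$. The subscripts $\pm$ denote evaluation at $\mathbf x\pm\mathbf r/2$. The function $w$ is the inverse Fourier transform of $\zeta$, so it is even and positive with unit integral.

The displacement identities are

$$
E_\theta a^\dagger=(a^\dagger-e^{i\theta}\varphi/\sigma)E_\theta,\qquad aE_\theta=E_\theta(a+e^{-i\theta}\varphi^*/\sigma).
$$

Applying them to $H$ and taking the second harmonic in $\theta$ gives

$$
\begin{aligned}
[Y,H]={}&-2\sigma\big(Y_1\hat c'+\hat c'^\dagger Y_3\big)\\
&+g\iint w\,\big[\varphi_+\varphi_-Y_0\,b-\varphi_+^*\varphi_-^*\,b^\dagger Y_4\big]\\
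&-2g\sigma\iint w\,\big[\varphi_+a_-^\dagger Y_1b+\varphi_+^*\,b^\dagger Y_3a_-\big].
\end{aligned} \tag{A4}
$$

We estimate the three lines in turn. Translation invariance gives $\|b(\mathbf x)\Psi\|^2=n_m$ and $\|(a(\mathbf x)-\psi_a)\Psi\|^2\le n_f$. Since $\int\varphi=0$, it also gives $\|\hat c\Psi\|\le\|\varphi\|_1\sqrt{n_f}$.

*First line.* Replacing $Y_1$ by $-d$ produces $2\langle\hat c\hat c'\rangle=\kappa[k^2v^2]$. By Eq. (A3), the remainder is at most $C\|\hat c\Psi\|\,\|\hat c'\Psi\|$.

*Second line.* Replacing $Y_0$ by $1$ produces $g\psi_mV^{-1}\sum\zeta v^2$. Since $\iint w|\varphi_+\varphi_-|\le\sigma^2$, Eq. (A3) bounds the remainder by

$$
Cg\sigma\|\hat c\Psi\|\sqrt{n_m}\le Cg\sigma\|\varphi\|_1\sqrt{n_mn_f}.
$$

*Third line.* Split $a=\psi_a+(a-\psi_a)$. Because $Y_1$ and $Y_3$ are bounded, the second part contributes at most $Cg\sigma\|\varphi\|_1\sqrt{n_mn_f}$. The first part contains the operator

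$$
\iint w\,\varphi_+b=\frac1{\sqrt V}\sum_{\mathbf q\ne0}v(\mathbf q)\zeta(\mathbf q/2)\,b_{\mathbf q}.
$$

Its action on $\Psi$ has norm at most $\sqrt{n_f}$, so this part contributes at most $Cg\sigma\sqrt{nn_f}$.

Altogether,

$$
\Big|i\frac{d\langle Y\rangle}{dt}-\kappa[k^2v^2]-\frac{g\psi_m}V\sum_{\mathbf k}\zeta v^2\Big|\le C\|\hat c\Psi\|\,\|\hat c'\Psi\|+Cg\sigma\big(\sqrt n+\|\varphi\|_1\sqrt{n_m}\big)\sqrt{n_f}. \tag{A5}
$$

### 2. Sum over wave packets

Choose a smooth function $0\le h\le1$, supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}h(y/y_j)^3=1$ for $y>0$, where $y_j=2^j$. Write $h(y)=\int\vartheta(u)e^{iyu}du$ and set

$$
F_j=F*\big[y_j\vartheta(y_j\,\cdot)\big],\qquad v_{j,u}(\mathbf k)=h(k^2/y_j)\sqrt{\zeta(\mathbf k)}\,e^{ik^2u/2}.
$$

Then $\sum_j\int F_j(u)v_{j,u}^2\,du=\zeta p$ for $\mathbf k\ne0$. With $Y_{j,u}$ the operator $Y$ built from $v_{j,u}$, we define

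$$
P[F]=\sum_j\int F_j(u)\,\langle Y_{j,u}\rangle\,du. \tag{A6}
$$

This vanishes in the initial state. At finite $V$ and $\Lambda$, the lowest shells are empty and the Gaussian factor suppresses the high shells. For $F$ of class (15), Eq. (A6) may therefore be differentiated term by term.

Let $n_j$ be the density of atoms with $y_j/2\le k^2\le2y_j$, so that $\sum_jn_j\le3n_{\rm exc}$. The packet $v_{j,u}$ satisfies

$$
\|\hat c\Psi\|^2\le n_j,\qquad \|\hat c'\Psi\|^2\le y_j^2n_j,\qquad \sigma\le Cy_j^{3/4},\qquad \|\varphi\|_1\le C(1+y_j|u|)^{3/2}. \tag{A7}
$$

The bound on $\sigma$ follows by counting nonzero lattice momenta. For the last bound, note that neither periodization nor multiplication by $\sqrt\zeta$ increases the $L^1$ norm in position space. We may thus work on $\mathbb R^3$, drop $\zeta$ and scale to $y_j=1$. The Cauchy-Schwarz inequality with weight $1+x^2/\ell^2$ gives

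$$
\|\varphi\|_1\le C\ell^{3/2}\big(\|v\|_2+\ell^{-2}\|\nabla^2v\|_2\big),
$$

and we take $\ell=1+|u|$.

Since $\|F_j\|_1\le C\|F\|_1$, Eqs. (A2) and (A7) prove Eq. (16).

Now let $F$ be of class $(A,t_0,\eta)$, and put $W_j=\int|F_j(u)|(1+y_j|u|)^{3/2}du$. Because $h$ vanishes near zero, $\vartheta$ is the $l$th derivative of a Schwartz function for every $l$. Moving zero or one derivative onto $F$, including its jump at $u=0$, gives

$$
\|F_j\|_1\le CA\min(t_0,y_j^{-1}),\qquad W_j\le CA\min(t_0,y_j^{-1})\,(1+y_jt_0)^{3/2}.
$$

For $y_j\ge1/\eta t_0$ we move three derivatives instead. The boundary terms lie at $u=0$, where the weight is one, and we obtain

$$
W_j\le CA\big[y_j^{-1}+(y_jt_0)^{3/2}y_j^{-3}(\eta t_0)^{-2}\big].
$$

Summing the geometric series yields

$$
\sup_jy_j\|F_j\|_1\le CA,\qquad \sum_jy_j^{3/4}\|F_j\|_1\le CAt_0^{1/4},\qquad \sum_jy_j^{3/4}W_j\le CAt_0^{1/4}\eta^{-5/4}.
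$$

Together with Eqs. (A5) and (A7), these bounds prove Eq. (17). ∎

## APPENDIX B: EARLY-TIME ESTIMATE

We count the particles outside a reference state and correct this count by a pair term. This strategy comes from derivations of the Hartree and Gross-Pitaevskii equations [17,18]. The Lemma makes it uniform in the volume and the cutoff.

### 1. Distance from the initial state

Define

$$
D=n_f+|\psi_a-\sqrt n|^2+2|\psi_m|^2=2\sqrt n\,(\sqrt n-{\rm Re}\,\psi_a)\le4n.
$$

Equivalently, $D=n_{\rm exc}+2n_m+d_0$, where $d_0=n_a-|\psi_a|^2+|\psi_a-\sqrt n|^2\ge0$. Equation (12) gives

$$
\dot D=-2gn\,{\rm Im}\,\psi_m+O(\gamma D). \tag{B1}
$$

Hence $\dot D\le C\gamma\sqrt{nD}$, and

$$
M(t)\equiv\overline{\lim}\,\sup_{s\le t}D(s)\le Cn(\gamma t)^2. \tag{B2}
$$

### 2. A smooth reference solution

Fix $t$ with $\epsilon=\gamma t\le1$, and write $B=B(t)$ and $S=S(t)$. Since $gt^{1/4}=\sqrt{8\pi}\,(t/t_R)^{1/4}$ and $S=B^2(1+\sqrt{t/t_R})$, we have

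$$
gBt\,(1+gt^{1/4})\le C\epsilon^2,\qquad gBt\sqrt n\,(1+gt^{1/4})\le C\epsilon\sqrt S. \tag{B3}
$$

Let $\chi(s)=\chi_1(s/\eta t)$, where $\chi_1$ is a fixed smooth nondecreasing function, equal to $0$ below $0$ and to $1$ above $1$. By linearity, $\beta_\chi=\chi*\dot\beta$. Equation (10) then gives, for $s\le t$ and $l=1,2,3$,

$$
|\beta_\chi(s)|\le CB(s),\qquad |\beta_\chi^{(l)}(s)|\le CB(\eta t)^{-l},\qquad \int_0^t|\beta_\chi^{(l)}|\,ds\le CB(\eta t)^{1-l}.
$$

The difference $X-X_\chi$ solves Eq. (5) with the source $1-\chi$. Equations (6) and (10) therefore give

$$
\|X_\chi(s)\|^2\le CS,\qquad \|X(t)-X_\chi(t)\|^2\le C\eta^{3/2}S. \tag{B4}
$$

Set $F_s(u)=ig\beta_\chi^*(s-u)$ for $u\ge0$, with $\beta_\chi=0$ at negative times. The corresponding test function is $p=f_\chi^*(k,s)$. The function $F_s$ is of class $(CgB,t,\eta)$, and it satisfies

$$
\|\partial_sF_s\|_1\le CgB,\qquad \sup_k|f_\chi|\le\|F_s\|_1\le C\epsilon^2.
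$$

### 3. The error functional

Define

$$
\mathcal E(s)=D+\|X_\chi\|^2-2\,{\rm Re}\big\{2\beta_\chi^*\psi_m+P[F_s]\big\},\qquad \mathcal E(0)=0.
$$

Let $\Delta^2$ denote $d_0$ plus the bracket in Eq. (19), with $(\beta,f)$ replaced by $(\beta_\chi,f_\chi)$. Equations (14) and (16), and the convergence of Riemann sums, give

$$
\Delta^2\le\mathcal E+C\epsilon^2D+o(1),\qquad \big|\sqrt D-\|X_\chi\|\big|\le\Delta+o(1). \tag{B5}
$$

We now differentiate $\mathcal E$. Equations (5) and (13), with $|\psi_a^2-n|+n_f\le3\sqrt{nD}$, give

$$
\begin{aligned}
i\frac d{ds}(2\beta_\chi^*\psi_m)={}&2\nu\beta_\chi^*\psi_m+g\beta_\chi^*\big(n+\kappa[\zeta]\big)-g\psi_m\Big[n\chi+\int_{\mathbf k}\Big(f_\chi^*+\frac{g\beta_\chi^*}{k^2}\Big)\Big]\\
&+O\big(gB\sqrt{nD}\big)+o(1).
\end{aligned}
$$

Next apply Eq. (17) to $F_s$ and Eq. (16) to $\partial_sF_s$. Since $i\partial_sf_\chi^*=-k^2f_\chi^*-g\beta_\chi^*$, the kinetic terms cancel and

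$$
i\frac d{ds}P[F_s]=-g\beta_\chi^*\kappa[\zeta]+\frac{g\psi_m}V\sum_{\mathbf k\ne0}\zeta^2f_\chi^*+O\Big(gB\big[D+gt^{1/4}(\sqrt{nD}+\eta^{-5/4}D)\big]\Big).
$$

In the sum of these two equations, $\kappa[\zeta]$ cancels. As $V\to\infty$, the term containing $\nu$ combines with the momentum sum and integral to give

$$
g\psi_m\int_{\mathbf k}(\zeta^2-1)\Big(f_\chi^*+\frac{g\beta_\chi^*}{k^2}\Big).
$$

This vanishes as $\Lambda\to\infty$, uniformly for $s\le t$, because the last factor decays as $k^{-4}$. Using Eqs. (6), (B1) and (B3), we arrive at

$$
\dot{\mathcal E}=(1-\chi)\big(\dot D+2gn\,{\rm Im}\,\beta_\chi\big)+O\Big(\frac{\epsilon+\epsilon^2\eta^{-5/4}}{t}\,(D+S)\Big)+o(1).
$$

An integration by parts gives

$$
\int_0^s(1-\chi)\dot D\,ds'=[1-\chi(s)]D(s)+\int_0^s\dot\chi D\,ds'\le\sup_{s'\le\eta t}D(s').
$$

The integral of $2gn(1-\chi)|\beta_\chi|$ is at most $C\eta^{3/2}S$. Therefore

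$$
\overline{\lim}\,\sup_{s\le t}\mathcal E\le M(\eta t)+C\eta^{3/2}S+C\big(\epsilon+\epsilon^2\eta^{-5/4}\big)\big[M(t)+S\big]. \tag{B6}
$$

By Eq. (B5), $\Delta^2$ obeys the same bound with a larger $C$.

### 4. Closing the estimate

Let $K=\sup_{0<\gamma t\le c}M(t)/S(t)$. It is finite by Eq. (B2), although that equation does not bound it uniformly in $R^*$.

First take $\eta=1/4$ in Eq. (B6). Using $D\le2\Delta^2+2\|X_\chi\|^2+o(1)$ and $S(t/4)\le S(t)/8$, we find

$$
K\le\tfrac14K+C+Cc\,(K+1).
$$

For a sufficiently small numerical $c$, this gives $K\le C$.

Now take $\eta=\epsilon^{2/3}$. Then $\eta^{3/2}=\epsilon$ and $\epsilon^2\eta^{-5/4}=\epsilon^{7/6}$, so the right side of Eq. (B6) is at most $C\epsilon S$. By Eq. (B4), replacing $X_\chi$ with $X$ also costs at most $C\epsilon S$. Since $S\asymp D_2$, this proves Theorem 2. ∎

### 5. The pair mode

With $\eta=\epsilon^{2/3}$, evaluate the reference solution at time $t$ and set

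$$
Q=\frac{1}{\sqrt2\,\|X_\chi\|}\Big(2\beta_\chi^*b_0+\frac1{\sqrt V}\sum_{\mathbf k\ne0}\zeta f_\chi^*\,a_{\mathbf k}a_{-\mathbf k}\Big).
$$

Up to $o(1)$, both $D$ and $\|X_\chi\|^2$ equal $D_2[1+O(\sqrt\epsilon)]$. The commutator has expectation

$$
1+\frac{2}{V\|X_\chi\|^2}\sum_{\mathbf k\ne0}\zeta^2|f_\chi|^2\rho_{\mathbf k}=1+O(\epsilon^4).
$$

Also, $2|\langle Q\rangle|^2/V=|\Omega|^2/\|X_\chi\|^2$, where $\Omega=2\beta_\chi^*\psi_m+\kappa[\zeta f_\chi^*]$. The bound on $\mathcal E$, together with Eqs. (14) and (16), gives

$$
\tfrac12\big(D+\|X_\chi\|^2\big)-C\epsilon S\le{\rm Re}\,\Omega\le|\Omega|\le\|X_\chi\|\sqrt D+C\epsilon^2D.
$$

This proves Eq. (24). ∎

## APPENDIX C: NARROW RESONANCE LIMIT

We remove $\kappa[\zeta]$ from Eq. (13) by a change of variable, in the manner of a normal-form transformation [19].

Let $\mu=K_0\gamma$, with a numerical constant $K_0\ge1$ to be fixed below. Then $\mu^{3/2}/n$ is a numerical multiple of $(k_nR^*)^{-3/4}$. We may assume $\mu^{3/2}\le n$, since otherwise Eq. (25) is trivial.

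The function $F(u)=-ie^{-\mu u}$ for $u\ge0$ is of class $(C,1/\mu,1)$ and corresponds to $p=1/(k^2+i\mu)$. For sufficiently large $V$,

$$
\frac1V\le\mu^{3/2},\qquad \frac1V\sum_{\mathbf k\ne0}|p|^2\le\frac C{\sqrt\mu},\qquad \Big|\nu-\frac{g^2}{2V}\sum_{\mathbf k\ne0}\zeta^2p\Big|\le Cg^2\sqrt\mu.
$$

Put $G=n_f+\mu^{3/2}$. Equations (14) and (16) give

$$
|\kappa[\zeta p]|+|P[F]|\le CG/\mu.
$$

Hence $\tilde\psi_m=\psi_m-gP[F]/2$ satisfies

$$
|\tilde\psi_m-\psi_m|\le\frac{CG}{K_0\sqrt n}, \tag{C1}
$$

with $C$ independent of $K_0$.

Insert $\kappa[\zeta]=\kappa[\zeta k^2p]+i\mu\,\kappa[\zeta p]$ into Eq. (13) and apply Eq. (17). Its right side is at most $C(n_f+\mu^{3/4}\sqrt{n_f})\le CG$. The remaining detuning term is at most $Cg^2\sqrt{\mu n}\le Cg\mu^{3/2}$. With Eqs. (12) and (C1), we obtain

$$
i\dot\psi_a=g\psi_a^*\tilde\psi_m+O(gG),\qquad i\dot{\tilde\psi}_m=\frac g2\psi_a^2+O(gG). \tag{C2}
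$$

Define $\tilde G=n-|\psi_a|^2-2|\tilde\psi_m|^2+\mu^{3/2}$. By Eq. (C1), we can fix $K_0$ so that $|\tilde G-G|\le G/2$. The leading terms of Eq. (C2) conserve $|\psi_a|^2+2|\tilde\psi_m|^2$, so $|\dot{\tilde G}|\le C\gamma\tilde G$. Since $\tilde G(0)=\mu^{3/2}$, Grönwall's inequality gives

$$
G\le2\mu^{3/2}e^{C\gamma t}. \tag{C3}
$$

Without its error terms, Eq. (C2) has the solution

$$
\psi_a=\sqrt n\,{\rm sech}\,\gamma t,\qquad \tilde\psi_m=-i\sqrt{n/2}\,\tanh\gamma t.
$$

All amplitudes are $O(\sqrt n)$, so the deviation $\delta$ from this solution obeys $|\dot\delta|\le C\gamma|\delta|+CgG$, with $\delta(0)=0$. Thus $|\delta|\le C\mu^{3/2}e^{C\gamma t}/\sqrt n$. Combining this with Eqs. (11), (C1) and (C3) proves Theorem 3. ∎
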